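# A convergent cluster expansion for doublon dynamics in dilute Bose-Fermi mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a lattice Bose-Fermi mixture that starts from boson-fermion pairs (doublons) placed at random with filling fraction $f$. Gärttner *et al.* described its relaxation by an expansion in clusters of touching doublons, without an error bound. We formulate an exact cluster expansion and prove that it converges geometrically in $d$ dimensions when $f(1+Jt)^d$ is below a constant, where $J$ is the tunneling scale. The bound is uniform in the system size and in both interaction strengths, and it needs no cutoff on the boson number. For tightly bound doublons in three dimensions, it suffices that $f(1+Jt)^2$ be small. The series then still converges when the light cone of each doublon contains of order $f^{-1/2}$ others. We also solve the two-doublon problem at infinite binding in every dimension, which gives the first nontrivial coefficient exactly.

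## I. Introduction

Dissociating ultracold molecules in an optical lattice produces a dilute gas of boson-fermion pairs, whose survival can be measured as a function of time [1]. The motion of one pair is a solved two-body problem [2,3]. Gärttner, Safavi-Naini, Schachenmayer and Rey [4] identified a further decay channel: two adjacent doublons turn into a triplon (two bosons and a fermion) and a free fermion. They approximated the extended system by a weighted average over small clusters of touching doublons, and tested this numerically in 1d. They gave neither an error estimate nor a range of validity. The difficulty is that the emitted fermions travel ballistically and couple clusters that do not touch.

Related cluster methods are widely used as numerical tools [5,6], but the known rigorous results do not cover this problem. The expansion of Wild and Alhambra [7] requires bounded local terms. It converges up to a constant time, beyond which its analytic continuation needs an order exponential in $t$. For bosons, general light-cone bounds give a radius $t^d$ up to logarithms [8,9].

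Stronger statements are available at low density. Maskara *et al.* [10] showed that well-separated groups of boundedly many bosons evolve independently until their light cones meet. Acuña Flores *et al.* [11] approximate a Fermi-Hubbard model with minority density $\zeta$ by free dynamics, with an error of order $\zeta(1+t)^d$. Both results end at the light-cone scale, where the density times $t^d$ is of order one. Operator growth is known to slow down at low density in equilibrium [12], and a convergent dynamical cluster expansion exists for classical hard spheres [13].

Here we prove convergence to all orders in $f$ up to the light-cone scale, for arbitrary interactions. For tightly bound doublons in $d\ge3$ we go parametrically beyond that scale. The second step adapts the polynomial method of query complexity [14,15], in which a probability is a bounded polynomial of low degree in the input bits. The use of Markov's inequality to control expansion coefficients also appears in random matrix theory [16].

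Section II defines the model. Section III presents the expansion, the two-doublon solution and the convergence theorem. Section IV discusses what remains open. The proofs are in the appendix.

## II. Model

The atoms move on a periodic cubic lattice with $L^d$ sites, $L\ge3$. Up to a multiple of the conserved boson number, the Hamiltonian of Ref. [4] is $H=V+\sum_bT_b$, where $b=(i,j)$ runs over bonds and

$$
\begin{aligned}
T_b&=-J_B(a_i^\dagger a_j+{\rm h.c.})-J_F(c_i^\dagger c_j+{\rm h.c.}),\\
V&=\sum_i\Big[U_{BF}\,n_{i,B}(1-n_{i,F})+\tfrac12U_{BB}\,n_{i,B}(n_{i,B}-1)\Big].
\end{aligned}\tag{1}
$$

The operators $a_i$ are bosonic and the $c_i$ fermionic. All couplings are arbitrary real numbers. For $t\ge0$ we define

$$
J=|J_B|+|J_F|,\qquad \tau=1+Jt,\qquad \eta=\min\{1,\,J/|U_{BF}|\}.\tag{2}
$$

*Infinite binding* means the limit $U_{BF}\to\infty$ at fixed $L$. In this limit $H$ is projected onto the states in which every boson shares its site with a fermion, as in the cluster calculations of Ref. [4], and $\eta=0$.

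The initial state is $|x\rangle=\prod_{y\in x}a_y^\dagger c_y^\dagger|{\rm vac}\rangle$. Each site belongs to the set $x$ independently with probability $f$, and $x_y\in\{0,1\}$ denotes its occupation. Let $p_z$ project onto a doublon at site $z$. The number of lost doublons and the averaged doublon fraction are

$$
Q(x)=\langle x|e^{iHt}\sum_z(x_z-p_z)\,e^{-iHt}|x\rangle,\qquad
P_2(t)=1-\frac{\mathbb E\,Q(x)}{fL^d}.\tag{3}
$$

Throughout, $C$ denotes a constant that depends only on $d$ and may change from line to line.

## III. Results

### A. Cluster weights

For a set $A$ of sites, define the weight

$$
\varphi(A)=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\,Q(A').\tag{4}
$$

Inclusion-exclusion gives $Q(x)=\sum_{A\subseteq x}\varphi(A)$. Averaging over $x$ yields the exact expansion

$$
1-P_2(t)=\sum_{n\ge1}q_n(t)\,f^{\,n-1},\qquad q_n=L^{-d}\sum_{|A|=n}\varphi(A).\tag{5}
$$

The coefficient $q_n$ involves only the dynamics of at most $n$ doublons. In particular, $q_1\in[0,1]$ is the loss probability of a single doublon. In contrast to Ref. [4], the sites of $A$ need not touch.

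### B. Two doublons

At infinite binding, a configuration with no adjacent doublons is stationary. Hence

$$
q_1=0,\qquad q_2=2d\,[1-S(t)],\tag{6}
$$

where $S(t)$ is the probability that two initially adjacent doublons are both present at time $t$. For $d\ge2$ the pair can re-form on another bond, so $S$ is not just a return probability.

We take $J_F>0$, work on the infinite lattice, and introduce the Green's function

$$
g(r)=\int\frac{d^dk}{(2\pi)^d}\,\frac{e^{ik\cdot r}}{\omega+2J_F\sum_\mu\cos k_\mu},\qquad \omega=z-U_{BB}.
$$

Write $g_0,g_1,g_2,g_{11}$ for its values at $r=0,\,e_1,\,2e_1,\,e_1+e_2$. Put $\gamma_\mu=\cos(K_\mu/2)$ and $s_\mu=\sin(K_\mu/2)$. At total momentum $K$, the $d$ orientations of the pair have the self-energy

$$
\Sigma_{\mu\nu}=4J_B^2\Big\{\delta_{\mu\nu}\big[\gamma_\mu^2(g_0-g_2)+s_\mu^2(g_0+g_2-2g_{11})\big]+2s_\mu s_\nu\Big(g_{11}-\frac{g_1^2}{g_0}\Big)\Big\}.\tag{7}
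$$

In 1d the terms containing $g_{11}$ cancel. For all $J_B$, $U_{BB}$ and $t>0$,

$$
S(t)=\frac1d\int\frac{d^dK}{(2\pi)^d}\,{\rm tr}\,\mathcal A^\dagger\mathcal A,\qquad
\mathcal A=\frac{i}{2\pi}\int_{\mathbb R+i0}dz\;e^{-izt}\,[z-\Sigma(K,z)]^{-1}.\tag{8}
$$

The golden-rule approximation for $|J_B|\ll J_F$ replaces $\Sigma$ by its value at $z=i0$. With $\Delta=2dJ_F$ and $|U_{BB}|<\Delta$, the initial decay rate is then

$$
\Gamma=-8J_B^2\,({\rm Im}\,g_0)\left[1-\frac{U_{BB}^2}{\Delta^2}+\frac{1}{\Delta^2|g_0|^2}\right]_{\omega=-U_{BB}+i0}.\tag{9}
$$

In 1d this reduces to the rate $(8J_B^2/J_F)\sqrt{1-U_{BB}^2/4J_F^2}$ of Ref. [4]. In higher dimensions that work relied on numerical fits. The theorem below does not use this approximation.

### C. Extended systems: convergence

**Theorem.** *Let*

$$
R=\min\big\{\tau^d,\;\;\tau^2+\tau^{d/2}+\eta\,\tau^{d+1}\big\}.\tag{10}
$$

*There is a constant $C$, depending only on $d$, such that for all $L$, all couplings, all $t\ge0$ and all $n\ge2$,*

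$$
|q_n(t)|\le(CR)^{n-1}.\tag{11}
$$

*At infinite binding, moreover, $|q_n(t)|\le C^nR^{n-2}$.*

Suppose that $CRf\le1/2$. Then $P_2$ has a thermodynamic limit, and keeping clusters of at most $n_c$ doublons gives

$$
\Big|1-P_2(t)-\sum_{n=1}^{n_c}q_nf^{\,n-1}\Big|\le2\,(CRf)^{n_c}.\tag{12}
$$

Accuracy $\delta$ therefore requires only $\lceil\log_2(2/\delta)\rceil$ doublons per cluster, whatever the time within this window. In three dimensions the window is as follows.

| Binding | Convergence is guaranteed for |
|---|---|
| arbitrary | $\tau\lesssim f^{-1/3}$ |
| $f\le\eta\le f^{1/3}$ | $\tau\lesssim(f\eta)^{-1/4}$ |
| $\eta\le f$ | $\tau\lesssim f^{-1/2}$ |

At the end of the last window a light cone contains $f\tau^3\sim f^{-1/2}$ doublons.

At infinite binding, the theorem and Eq. (6) give, for $CRf\le1/2$,

$$
P_2(t)=1-2df\,[1-S(t)]+O(f^2R).\tag{13}
$$

Here $R$ is of order $\tau$ in 1d and of order $\tau^2$ for $d=2,3,4$.

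Equation (13) also controls the method of Ref. [4]. A given doublon belongs to a touching cluster of size one, two or more with probabilities $1-2df+O(f^2)$, $2df+O(f^2)$ and $O(f^2)$. The weighted average over touching clusters, with any cutoff $n_c\ge2$, therefore has error $O(f^2R)$ at infinite binding.

The three terms in the second entry of Eq. (10) have distinct origins. Motion must start at a *seed*. This is either a pair of nearby doublons or, with amplitude $\eta\tau$, a single doublon. Counting such seeds in a light cone gives $f^2\tau^d$ and $f\eta\tau^{d+1}$, respectively.

Every other doublon is frozen and matters only when a moving atom probes its site. A cluster of $n$ doublons makes about $n\tau$ hops, so its response is nearly a polynomial of degree $n\tau$ in $f$. If this polynomial is bounded on $[0,1]$, its $n$th coefficient is at most of order $(Cn\tau)^{2n}/(2n)!\sim(C\tau^2)^n$, in any dimension. The appendix turns this outline into a proof.

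## IV. Conclusions and outlook

The doublon fraction of a dilute Bose-Fermi mixture is determined by few-doublon dynamics, with a geometric error bound, on a time scale that diverges as $f\to0$. For tight binding in $d\ge3$, this time scale exceeds the time at which the light cones of neighboring doublons overlap.

Three limitations should be stated. First, we have not optimized $C$, so the theorem establishes scaling laws rather than numerical thresholds for the fillings of Ref. [1]. Second, the gain over $R=\tau^d$ requires $|U_{BF}|\gg J\tau$. Third, we do not claim that the exponents are optimal. Kinetic theory suggests that the true expansion parameter is $fJt$. Our bound reaches this scale in 1d, and whether the series converges that far in $d\ge2$ remains open.

## Appendix: Details of the derivations

### 1. Two-doublon self-energy

Let $|y,\mu\rangle$ have doublons at $y$ and $y+e_\mu$, and let $|y;r\rangle=2^{-1/2}(a_y^\dagger)^2c_y^\dagger c_{y+r}^\dagger|{\rm vac}\rangle$ for $r\ne0$. At infinite binding these states span an invariant subspace, with

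$$
H|y,\mu\rangle=-\sqrt2J_B\big(|y;e_\mu\rangle-|y+e_\mu;-e_\mu\rangle\big).
$$

Within the second family, the triplon is immobile and has energy $U_{BB}$. The free fermion hops on the lattice with the site $r=0$ removed, so its resolvent is $g'(r,r')=g(r-r')-g(r)g(r')/g_0$.

Fourier transform the two families with phases $e^{iK\cdot(y+e_\mu/2)}$ and $e^{iK\cdot y}$, respectively. Orientation $\mu$ then couples to the vector

$$
v_\mu=-\sqrt2J_B\,(\gamma_\mu u_\mu^-+is_\mu u_\mu^+),\qquad u_\mu^\pm=\delta_{e_\mu}\pm\delta_{-e_\mu}.
$$

Inversion symmetry decouples $u^+$ from $u^-$. The remaining matrix elements are

$$
\begin{aligned}
\langle u_\mu^-|g'|u_\nu^-\rangle&=2(g_0-g_2)\,\delta_{\mu\nu},\\
\langle u_\mu^+|g'|u_\nu^+\rangle&=2(g_0+g_2-2g_{11})\,\delta_{\mu\nu}+4(g_{11}-g_1^2/g_0).
\end{aligned}
$$

Thus $\Sigma_{\mu\nu}=\langle v_\mu|g'|v_\nu\rangle$ is Eq. (7). The resolvent restricted to the pair states is $(z-\Sigma)^{-1}$. Laplace inversion, Parseval's identity and cubic symmetry give Eq. (8).

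The Brillouin-zone average of $\Sigma_{\mu\mu}$ is $4J_B^2(g_0-g_1^2/g_0)$, and $\Gamma$ is $-2$ times its imaginary part. Equation (9) follows from the identity $\omega g_0+\Delta g_1=1$.

### 2. Local form of the evolution

**Lemma 1.** *There are a constant $\kappa=\kappa(d)$ and connected sets $X_b$ of at most $\kappa$ sites, with each site in at most $\kappa$ of them, such that*

$$
e^{-iHt}=e^{-iVt}\;\mathcal T\exp\Big[-i\int_0^\tau ds\sum_bh_b(s)\Big].\tag{A1}
$$

*Each $h_b(s)$ is Hermitian, acts on $X_b$, and conserves the number of atoms of each species. With $\nu_b$ the number of atoms in $X_b$:*

*(i) $\pm h_b\le C\nu_b$;*

*(ii) $\|h_b\psi\|\le C\eta\|\psi\|$ if, in the state $\psi$, the set $X_b$ holds one doublon and nothing else.*

*Proof.* For $\eta=1$, use the interaction picture with respect to $V$, with time measured in units of $1/J$ and $h_b=0$ for $s>Jt$. Since $V$ is on-site, supports do not grow.

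For $\eta<1$ we first make a local Schrieffer-Wolff rotation [17]. Let $t_b$ be the part of $T_b$ acting on states with exactly one boson and one fermion on $b$. Write $t_b=t_b^++t_b^-$, where $t_b^+$ splits the doublon and $t_b^-$ restores it. Then $\|t_b\|\le J$ and $[V,t_b^\pm]=\pm U_{BF}t_b^\pm$.

The anti-Hermitian operator $G_b=(t_b^--t_b^+)/U_{BF}$ satisfies $\|G_b\|\le\eta$ and $[V,G_b]=-t_b$. Therefore

$$
D_b:=e^{-G_b}Ve^{G_b}-V=-\int_0^1du\;e^{-uG_b}\,t_b\,e^{uG_b},\qquad\|D_b+t_b\|\le2\eta J.
$$

Arrange the bonds in at most $4d$ layers of disjoint bonds. Let $W=\prod_be^{G_b}$ in that order, and let $W_{>b}$ be the product of the factors to the right of $e^{G_b}$. Telescoping gives

$$
W^\dagger HW=V+J\sum_bh_b',\qquad Jh_b'=W^\dagger T_bW+W_{>b}^\dagger D_bW_{>b}.
$$

Let $X_b$ consist of the sites within distance $4d$ of $b$. Only boundedly many gates, all inside $X_b$, contribute to $h_b'$, and each is within $\eta$ of the identity. In a sector of fixed $\nu_b$ it follows that

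$$
\|Jh_b'-(T_b-t_b)\|\le C\eta J\nu_b.
$$

The operator $T_b-t_b$ annihilates every state in which $X_b$ holds just one doublon. Hence $h_b'$ obeys (i) and (ii).

Now $e^{-iHt}=We^{-itW^\dagger HW}W^\dagger$. Each of $W^\dagger$ and $W$ can be generated layer by layer in time $1/2$, by bond terms of norm at most $C\eta$ that vanish on empty bonds. The middle factor takes rescaled time $Jt$, so the total duration is $\tau$. Passing to the interaction picture preserves (i) and (ii), because $V$ vanishes on doublons and empty sites. ∎

The factor $e^{-iVt}$ commutes with every $p_z$ and is dropped from now on.

### 3. Decay of the weights and the bound $\tau^d$

Let $\ell(A)$ be the least number of bonds in a connected subgraph containing $A$. It is nondecreasing in $A$.

**Lemma 2.** *For $r\ge1$,*

$$
\sum_{|A|=n}e^{-\ell(A)/r}\le L^d\,[e(6r)^d]^{n-1}.\tag{A2}
$$

*For $|A|=n$,*

$$
|\varphi(A)|\le n2^n\min\{1,\;e^{Cn\tau-\ell(A)/\kappa}\}.\tag{A3}
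$$

*Proof.* Walking around a minimal subgraph produces a tree with vertex set $A$ and total length at most $2\ell(A)$. There are $n^{n-2}$ labeled trees, and $\sum_{y\in\mathbb Z^d}e^{-|y|_1/2r}\le(6r)^d$. Summing over positions and using $n^{n-2}/n!\le e^{n-1}$ proves (A2).

The first bound in (A3) follows from $0\le Q(A')\le n$. For the second, expand each $Q(A')$ in the Dyson series of nested commutators generated by (A1). There are at most $2n$ atoms, so (i) gives $\|\sum_bh_b\|\le Cn$. The term of order $k$ is therefore at most $n(Cn\tau)^k/k!$, and the term of order zero vanishes.

Now resolve this term into commutators $[h_{b_k},\dots[h_{b_1},p_z]\dots]$. Such a commutator vanishes unless $Y=X_{b_1}\cup\dots\cup X_{b_k}$ is connected and contains $z$. Its expectation depends only on $A'\cap Y$, so it cancels in Eq. (4) unless $A\subseteq Y$. Thus only orders $k\ge\ell(A)/\kappa$ survive. The inequality

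$$
\sum_{k\ge k_0}\frac{a^k}{k!}\le e^{ea-k_0}\tag{A4}
$$

completes the proof. ∎

Since $\min\{1,u\}\le u^{1/\tau}$, Eq. (A3) implies

$$
|\varphi(A)|\le C^ne^{-\ell(A)/\kappa\tau}.\tag{A5}
$$

With (A2) this gives, for all couplings,

$$
|q_n|\le C^n\tau^{d(n-1)}.\tag{A6}
$$

### 4. Beyond the light cone

Put $\Omega=\tau^2+\tau^{d/2}+\eta\tau^{d+1}$. We show that for $n\ge2$,

$$
|q_n|\le C^n\,(1+\eta\tau\Omega)\,\Omega^{n-2}.\tag{A7}
$$

#### a. Seeds and switches

Let $\Pi_b$ project onto the states that agree with $|x\rangle$ on $X_b$. Split

$$
h_b=(1-\Pi_b)h_b(1-\Pi_b)+\sigma_b,\qquad\|\sigma_b\|\le3\|h_b\Pi_b\|.
$$

By Lemma 1, $\sigma_b=0$ if $x\cap X_b$ is empty, $\|\sigma_b\|\le C\eta$ if it is a single site, and $\|\sigma_b\|\le C$ always. Introduce a switch $w_y\in[0,1]$ on every site, and define

$$
h_b(x,w)=(1-\Pi_b)h_b(1-\Pi_b)+\sigma_b\prod_{y\in x\cap X_b}w_y.\tag{A8}
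$$

This operator is Hermitian, conserves both species, obeys (i), and depends on $x$ and $w$ only within $X_b$. Let $Q(x,w)$ be the loss it produces from $|x\rangle$. Then $Q(x,1_x)=Q(x)$. Also $Q(x,0)=0$, since every $h_b(x,0)$ annihilates $|x\rangle$.

For a seed set $E$ with $m$ sites, and for $x,A\supseteq E$, define

$$
\begin{aligned}
\Phi_E(x)&=\sum_{E'\subseteq E}(-1)^{|E\setminus E'|}\,Q(x,1_{E'}),\\
\varphi_E(A)&=\sum_{E\subseteq A'\subseteq A}(-1)^{|A\setminus A'|}\,\Phi_E(A').
\end{aligned}
$$

Inclusion-exclusion gives $\varphi(A)=\sum_{\emptyset\ne E\subseteq A}\varphi_E(A)$. Hence

$$
L^dq_n=\sum_{1\le|E|\le n}q_{E,n},\qquad q_{E,n}=\sum_{A\supseteq E,\;|A|=n}\varphi_E(A).\tag{A9}
$$

The number $q_{E,n}$ is the coefficient of $f^{\,n-m}$ in $\mathbb E[\Phi_E(x)\mid x\supseteq E]$. **It depends only on the values of $\Phi_E(x)$ with $|x|\le n$.**

#### b. Widely separated seeds

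The bound (A3) also holds for $\varphi_E(A)$. Indeed, if $Y$ misses a site of $E$, the commutator cancels in the sum over $E'$. If it misses a site of $A\setminus E$, it cancels in the sum over $A'$.

Consider the seed sets with $\ell(E)>\alpha n\tau$. Every $A\supseteq E$ then has $\ell(A)>\alpha n\tau$. For a sufficiently large $\alpha=\alpha(d)$, this implies $|\varphi_E(A)|\le n2^ne^{-\ell(A)/2\kappa}$. By (A2), these seed sets contribute at most $C^nL^d$ to (A9).

#### c. A bounded extension to dense configurations

Fix $n$ and $E$. We construct a function $\tilde\Phi(x)$, for all $x\supseteq E$, that equals $\Phi_E(x)$ when $|x|\le n$ and is well controlled even when $x$ is dense.

Let $\Xi_y$ be $c_y+c_y^\dagger$ times the operator that exchanges the boson states $|0\rangle$ and $|1\rangle$ at $y$ and fixes the others. Put $\Xi_x=\prod_{y\in x}\Xi_y$. This unitary maps $|{\rm vac}\rangle$ to $|x\rangle$. It permutes occupation states up to signs and changes the atom number on each site of $x$ by at most two.

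Conjugate the evolution and the observable by $\Xi_x$. The initial state becomes $|{\rm vac}\rangle$, independent of $x$. The operator $\Xi_x^\dagger h_b(x,w)\Xi_x$ still depends on $x$ only within $X_b$, because $h_b(x,w)$ has even fermion parity.

Let $M$ be the total atom number operator. For every $x\supseteq E$ and every $w$ supported in $E$,

$$
\pm\sum_b\Xi_x^\dagger h_b(x,w)\Xi_x\le C(M+m),\qquad
\pm\,\Xi_x^\dagger\sum_z(x_z-p_z)\,\Xi_x\le M.\tag{A10}
$$

To see this, note that the first term of (A8) lies between $\pm C\nu_b(1-\Pi_b)$. The operator $\Xi_x^\dagger\nu_b(1-\Pi_b)\Xi_x$ is diagonal, vanishes when $X_b$ is empty, and is at most $\nu_b+2\kappa$. It is therefore at most $(1+2\kappa)\nu_b$. The second term of (A8) is nonzero only if $X_b$ meets $E$, which happens for at most $\kappa m$ bonds. Finally, each transformed $x_z-p_z$ is diagonal, has norm one, and vanishes when $z$ is empty.

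Compress the transformed generator and observable to the subspace $M\le4n$. Define $\tilde\Phi$ by the formula for $\Phi_E$, using this compressed dynamics. If $|x|\le n$, the original state always has $2|x|$ atoms, so the transformed state stays in $M\le4n$. The compression then has no effect, and $\tilde\Phi(x)=\Phi_E(x)$.

The function $\tilde\Phi$ has two further properties.

*Degree.* The compressed generator is a polynomial of degree at most $\kappa$ in the bits $x_y$, and the observable has degree one. By (A10), both have norm at most $Cn$. The Dyson series therefore gives $\tilde\Phi=\sum_k\tilde\Phi_k$ with

$$
\deg\tilde\Phi_k\le\kappa k+1,\qquad|\tilde\Phi_k(x)|\le C^n\frac{(C_1n\tau)^k}{k!},\tag{A11}
$$

where $C_1$ is a fixed constant depending only on $d$.

*Size.* Call $y\in E$ *isolated* if no $X_b$ contains both $y$ and another site of $E$. Let $i$ be the number of isolated sites. When $w$ is supported in $E$, the switch at an isolated site enters the generator only through

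$$
w_y\sum_{b:\;x\cap X_b=\{y\}}\sigma_b,
$$

and this sum has norm at most $C\eta$.

Differentiate the compressed expectation once with respect to each isolated switch. By Duhamel's formula, each derivative inserts one such sum in the bra or the ket, at a time in $[0,\tau]$. The evolution between insertions is unitary, so the mixed derivative is at most $4n(C\eta\tau)^i$. Integrating over these switches and summing over the $2^{m-i}$ settings of the others gives

$$
|\tilde\Phi(x)|\le C^n(\eta\tau)^i\quad\text{for all }x\supseteq E.\tag{A12}
$$

#### d. Markov's inequality

V. A. Markov's inequality [18] states that a polynomial of degree at most $D$, bounded by one on $[-1,1]$, has its $j$th derivative bounded there by $D^2(D^2-1)\cdots(D^2-(j-1)^2)/(2j-1)!!$. Rescaled to $[0,1]$, it bounds the coefficient of $f^j$ in a polynomial $F$ of degree at most $D$:

$$
\big|[f^j]F\big|\le\frac{(2D)^{2j}}{(2j)!}\max_{[0,1]}|F|\le\tau^{2j}e^{2D/\tau}\max_{[0,1]}|F|.\tag{A13}
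$$

Let $F_k(f)=\mathbb E[\tilde\Phi_k\mid x\supseteq E]$. This is a polynomial in $f$, and on $[0,1]$ it obeys both bounds in (A11). The sum $\sum_kF_k$ obeys (A12), and its coefficient of $f^{\,n-m}$ is $q_{E,n}$.

Set $\alpha'=e^{2\kappa+1}C_1+1$ and $k_0=\lceil\alpha'n\tau\rceil$. By (A4),

$$
\sum_{k\ge k_0}\frac{(e^{2\kappa}C_1n\tau)^k}{k!}\le e^{-n\tau}.\tag{A14}
$$

The polynomial $\sum_{k<k_0}F_k$ has degree $D\le\kappa\alpha'n\tau+1$, so $e^{2D/\tau}\le C^n$. By (A12) and (A14), it is bounded by $C^n[(\eta\tau)^i+e^{-n\tau}]$ on $[0,1]$.

Apply (A13) with $j=n-m$ to this polynomial, and separately to each $F_k$ with $k\ge k_0$. For the latter, $e^{2D/\tau}\le e^{2\kappa k+2}$, so their sum is again controlled by (A14). We obtain

$$
|q_{E,n}|\le C^n\,\tau^{2(n-m)}\big[(\eta\tau)^i+e^{-n\tau}\big].\tag{A15}
$$

#### e. Summation over the remaining seeds

It remains to count the sets $E$ with given $m$ and $i$ and with $\ell(E)\le\alpha n\tau$. Join two sites if they lie in a common $X_b$. This graph has degree at most $\kappa^2$, and it splits $E$ into $g\le(m+i)/2$ components.

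Choose one site from each component. The chosen set has $\ell\le\alpha n\tau$, so (A2) with $r=\tau$ allows at most $e^{\alpha n}L^d[e(6\tau)^d]^{g-1}$ choices. The component sizes can be chosen in at most $2^m$ ways. A component of $s$ sites is encoded by a walk of $2(s-1)$ steps from its chosen site, giving at most $\kappa^{4s}$ choices. The number of sets $E$ is therefore at most

$$
C^nL^d\,\tau^{d(m+i)/2-d}.
$$

Multiply this by (A15) and divide by $L^d$. The term $e^{-n\tau}$ contributes at most $C^n(\tau^{d+2}e^{-\tau})^n\le C^n$. The other term contributes at most

$$
C^n\,\tau^{-d}\,(\tau^2)^{n-m}\,(\tau^{d/2})^{m-i}\,(\eta\tau^{d+1})^i.
$$

If $m-i\ge2$, the factor $\tau^{-d}$ cancels two factors $\tau^{d/2}$, leaving at most $C^n\Omega^{n-2}$. The case $m-i=1$ cannot occur, since a non-isolated site has a non-isolated partner. If $m=i\ge1$, the factor $\tau^{-d}$ turns one factor $\eta\tau^{d+1}$ into $\eta\tau$, leaving at most $C^n\eta\tau\,\Omega^{n-1}$.

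Summing over the at most $n(n+1)$ pairs $(m,i)$ and adding step b proves (A7).

### 5. Completion of the proof

If $\eta\tau\le1$, Eqs. (A6) and (A7) give $|q_n|\le C^nR^{n-1}$. If $\eta\tau>1$, then $R=\tau^d$ and (A6) suffices. Since $C^n\le(C^2)^{n-1}$ for $n\ge2$, this proves Eq. (11).

At fixed $L$ all sectors are finite dimensional, and the evolution of $|x\rangle$ converges to the projected evolution as $U_{BF}\to\infty$. The bounds (A5) and (A7) pass to the limit, and (A7) becomes $|q_n|\le C^n\Omega^{n-2}$.

In this limit, moreover, $\varphi(A)=0$ unless $A$ contains two adjacent sites. Such a set arises from a set of $n-1$ sites by adding a neighbor, in at most $2dn$ ways. Equations (A2) and (A5) then give $|q_n|\le C^n\tau^{d(n-2)}$. Together these two bounds prove the last statement of the theorem. ∎

For the thermodynamic limit, write $q_n=n^{-1}\sum_{A\ni0,\,|A|=n}\varphi(A)$. In the ordinary interaction picture, each Dyson order of $\varphi(A)$ is independent of $L$ once $L$ is large, and the series converges uniformly in $L$. By (A5) and dominated convergence, each $q_n$ has a limit. Equation (11) then gives the limit of $P_2$ for $CRf\le1/2$.
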